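\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lm}{\mathcal L}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\tor}{\mathrm{to}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title{Spindles and Tori: Optimal Shapes of Slender Nematic Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

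\begin{document}
\maketitle

\begin{abstract}
Nematic droplets with planar anchoring are expected to take the pointed, spindle-like form known as a tactoid. In three dimensions this expectation has rested on experiments, computations, and trial shapes. We determine the optimal shape among all droplets of finite perimeter, with no assumption of symmetry, convexity, or topology, when the volume $V$ tends to zero and the anchoring strength is large compared with $V^{-2/5}$. For the Oseen--Frank energy with general elastic constants, the least energy is an explicit multiple of $V^{3/5}$ to leading order, and two shapes occur. When $27k_3>16k_1-8k_{24}$, almost minimizers converge to a straight spindle with a cosine-squared profile and two cusps. When $27k_3<16k_1-8k_{24}$, they converge to a round torus. For non-orientable line fields we prove that the spindle is optimal in a range that includes $k_3\ge k_1$. As a consequence, the sharp-interface Landau--de Gennes energy of Guan, Wang, and Zhang selects tactoids in the corresponding regime. The proof rests on a sharp Nash inequality with a curvature term for branched one-dimensional objects.
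\end{abstract}

\section{Introduction}\label{sec:intro}
The molecules of a nematic liquid crystal align locally along a direction $n$, called the director. When a nematic droplet is surrounded by an isotropic phase and the interface favors a tangential director, elasticity competes with surface tension and the droplet need not be round. The form usually observed is the \emph{tactoid}, an elongated spindle whose director lines run from one tip to the other \cite{Jamali,Kaznacheev,Prinsen}. Other forms occur as well. In thin cells of a chromonic liquid crystal, tactoids turn into \emph{toroids} when the ratio of the splay constant to the bend constant increases \cite{Koizumi}.

The associated variational problem asks for a region of given volume, together with a director field on it, of least elastic and surface energy. Existence was proved among convex sets by Lin and Poon \cite{LinPoon}, among $M$-uniform domains by Li and Wang \cite{LiWang}, and among sets of finite perimeter with inner boundaries by Giacomini and Paparini \cite{GP}. For planar anchoring, these results do not identify the shape. Geng and Lin \cite{GengLin} observed that a general existence and regularity theory would probably not show that tactoids are minimizers. They proved that optimal droplets have two cusps, and studied their limits at small and large volume, in two dimensions and within a class of symmetric domains. In three dimensions, the available predictions come from optimization over families of trial shapes \cite{Kaznacheev,PV,Prinsen}. They include the law $V^{-1/5}$ for the aspect ratio of an elongated bipolar tactoid \cite{Prinsen}.

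We start from the work of Guan, Wang, and Zhang \cite{GWZ}, who identified the sharp-interface energies generated by a diffuse-interface Landau--de Gennes droplet model. Computations with models of this type produce tactoids \cite{SWZZ}. With the effective surface energy known, the remaining question is the one that motivates these models: \emph{which shape does the energy select when every three-dimensional droplet is allowed to compete?}

We answer this question in the slender regime, where the volume is small and the anchoring is strong. This regime includes the small-volume limit of the tangential problem of Lin and Poon. For the Oseen--Frank energy, the optimal droplet is asymptotically \emph{a spindle with an explicit profile, or a round torus}, and the choice between them changes at an \emph{exact value of the bend-to-splay ratio}. The spindle is not convex, so it lies outside both the class of \cite{LinPoon} and the customary family of circular-arc spindles. For the energy of \cite{GWZ} we prove that the spindle is selected, without assuming that the tensor field is uniaxial or orientable.

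Three difficulties have to be overcome. First, a droplet of low energy is not known to be a tube. It may bend, branch, or contain holes and walls, and it satisfies no uniform Poincar\'e inequality. We lift its volume to the space of positions and directions, as in the theory of varifolds \cite{Allard}. In the limit, anchoring becomes a transport equation. The planar isoperimetric inequality then forces the cross sections of the limit measure to be atomic and gives the sharp surface cost.

Second, the limit may still be a network whose strands merge and split at no elastic cost. The superposition principle of Bredies, Carioni, and Fanzon \cite{BCF} reduces the problem to a Schr\"odinger operator on a single curve, but this curve may retrace itself and share its surface between many passages. We show that the curvature required for retracing pays for this gain, with the optimal constant. The argument combines Fenchel's theorem, an analysis of the critical points of the ground state, and a one-dimensional inequality in which both the spindle and the ring are extremal. That inequality is related to those in \cite{DELL,EHL}.

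Finally, a curve tangent to a line field may also retrace itself in the opposite direction, and Fenchel's theorem does not control this. Here we transport a radial density on $\R^3$ to the surface measure carried by the curve. Transport between a radial density and a submanifold is an idea of Brendle and Eichmair \cite{BE}.

Section~\ref{sec:model} describes the energies and states the results. Section~\ref{sec:compactness} constructs the one-dimensional limit. Section~\ref{sec:lower} proves the lower bound and identifies the equality cases, and Section~\ref{sec:upper} gives the matching upper bound. Section~\ref{sec:shape} proves convergence of the shapes and completes the proofs. Section~\ref{sec:conclusion} records what remains open.

\section{Model and main results}\label{sec:model}
\subsection{Droplet energies}
We consider two classes of droplets $(A,n)$. In both, $A\subset\R^3$ has finite volume and finite perimeter, and $n:\R^3\to\R^3$ is measurable with $|n|=\chi_A$. The \emph{oriented} class $\mathcal A^1$ is defined by $n\in SBV(\R^3;\R^3)$, following \cite{GP}. The \emph{unoriented} class $\mathcal A^2$ is defined by $n\otimes n\in SBV(\R^3;\R^{3\times3})$; there we set $\partial_kn:=\partial_k(n\otimes n)\,n$. Gradients denote absolutely continuous parts, and we refer to \cite{AFP} for the calculus in $SBV$.

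Let $J$ be the jump set of $n$, respectively of $n\otimes n$, with normal $\nu$. The traces $n^\pm$ are zero or unit vectors, defined up to sign in $\mathcal A^2$. Up to a null set, $J$ consists of the reduced boundary $\partial^*A$, where exactly one trace vanishes, and of possible inner walls. The energy is
\begin{equation}\label{eq:energy}
E_f(A,n):=\int_AW(n,\nabla n)\,dx+\sum_\pm\int_J|n^\pm|\,f(|n^\pm\cdot\nu|)\,d\Hm^2 .
\end{equation}

\paragraph{The elastic contribution}
The Oseen--Frank density is
\[
W:=k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2+k_{24}\bigl(\tr((\nabla n)^2)-(\dv n)^2\bigr).
\]
We assume the strict Ericksen inequalities $k_3>0$ and $0<k_{24}<2\min\{k_1,k_2\}$, and set
\[
\alpha:=k_1-\tfrac12k_{24}.
\]
If $\Delta$ denotes the symmetric trace-free part of $\nabla n$ as a map of $n^\perp$ into itself, then
\begin{equation}\label{eq:modes}
W=\alpha(\dv n)^2+k_3|(\nabla n)n|^2+\bigl(k_2-\tfrac12k_{24}\bigr)(n\cdot\curl n)^2+k_{24}|\Delta|^2\ge c|\nabla n|^2 .
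\end{equation}
When all four constants equal $k$, we have $W=k|\nabla n|^2$ and $k_3=2\alpha$.

\paragraph{The surface contribution}
An \emph{anchoring function} is a Borel map $f:[0,1]\to[1,+\infty]$ with $f(0)=1$. Its strength is
\[
\omega(f):=\inf_{0<t\le1}f(t)^2/t^2 .
\]
The Rapini--Papoular density $1+\omega t^2$ and the density $(1+\omega t^2)^{1/2}$ both have strength at least $\omega$. Strong tangential anchoring corresponds to $f=+\infty$ on $(0,1]$ and has infinite strength.

\paragraph{The Landau--de Gennes energy}
Let $\mathcal S_0$ be the space of symmetric traceless matrices and let $\Omega\subset\R^3$ be a bounded Lipschitz domain. For an open set $A\Subset\Omega$ with $C^2$ boundary and $Q\in H^1(A;\mathcal S_0)$ with trace $Q^-$, the functional derived in \cite{GWZ} is
\[
E_0^r(Q,A):=\int_A\Bigl(|\nabla Q|^2+\frac1{2\lambda}F_b(Q)\Bigr)dx+\int_{\partial A}\gamma_r(Q^-,\nu)\,d\Hm^2 .
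\]
The bulk potential $F_b\ge0$ is a coercive quartic polynomial that vanishes exactly on $\mathcal N:=\{s_+(n\otimes n-\frac13I):n\in\mathbb S^2\}$, where $s_+>0$. For $r\in(0,+\infty]$ and $w_p,w_v,\omega>0$,
\begin{align*}
\gamma_r(q,\nu)&:=c_r(|q|)\Bigl(1+\omega\bigl|(q+\tfrac{s_+}3I)\nu\bigr|^2\Bigr)^{1/2}+\frac{w_v}2|q|^2,\\
c_r(t)&:=2\sqrt{w_p}\int_0^1(1-s)\Bigl(w_ps^2+\frac{w_v}{2r}t^2\Bigr)^{1/2}ds\ge\frac{w_p}3 .
\end{align*}
On tensors in $\mathcal N$ with $n\cdot\nu=0$, this density equals $\gamma_*:=c_r(\sqrt{2/3}\,s_+)+w_vs_+^2/3$.

\subsection{Slender scaling and limiting profiles}
Set $\eps:=V^{1/5}$. A tube of radius $\eps^2\rho$ around a curve $\eps\Gamma$ has volume $\eps^5\pi\int_\Gamma\rho^2\,ds$. If $\Gamma$ has curvature $k$, its energy is formally $\eps^3$ times
\begin{equation}\label{eq:tube}
\pi\int_\Gamma\bigl(4\alpha\rho'^2+k_3k^2\rho^2\bigr)ds+2\pi\int_\Gamma\rho\,ds .
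\end{equation}
The \emph{spindle} is the pair
\[
\Gamma_\spn:=\{se_3:|s|\le L/2\},\qquad \rho_\spn(s):=\frac{L^2}{8\pi^2\alpha}\cos^2\frac{\pi s}L,\qquad L:=\Bigl(\frac{512\pi^3\alpha^2}3\Bigr)^{1/5}.
\]
The \emph{torus} is the pair
\[
\Gamma_\tor:=\{x_3=0,\ |x|=\ell\},\qquad\rho_\tor:=\frac{\ell^2}{2k_3},\qquad\ell:=\Bigl(\frac{2k_3^2}{\pi^2}\Bigr)^{1/5}.
\]
Both satisfy $\pi\int_\Gamma\rho^2=1$, and for both the second term in \eqref{eq:tube} is four times the first. Their energies are
\[
e_\spn:=5\Bigl(\frac{4\pi^4\alpha}{27}\Bigr)^{1/5},\qquad e_\tor:=5\Bigl(\frac{\pi^4k_3}4\Bigr)^{1/5},
\]
and we set $e_*:=\min\{e_\spn,e_\tor\}$. Note that $e_\spn<e_\tor$ exactly when $27k_3>16\alpha$.

Let $(\Gamma,\rho)$ be one of these pairs, with unit tangent $\tau$, and let $\eps_j\to0$. We say that $(A_j,n_j)$ \emph{converges to} $(\Gamma,\rho)$ if, after rigid motions, there are Borel normal fields $c_j$ on $\Gamma$ with $\sup|c_j|\to0$ such that the tubes
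\[
T_j:=\bigl\{\eps_j(y+c_j(y))+\eps_j^2z:\ y\in\Gamma,\ z\perp\tau(y),\ |z|<\rho(y)\bigr\}
\]
satisfy
\begin{equation}\label{eq:convergence}
|A_j\triangle T_j|+\int_{A_j\cap T_j}|n_j\times\tau(y)|^2\,dx=o(\eps_j^5).
\end{equation}
Thus the axis is identified on the scale $\eps_j$ of its length, and the cross sections are identified on the scale $\eps_j^2$ of their width.

\subsection{Main results}
Let $V_j\to0$ and $\eps_j:=V_j^{1/5}$. A sequence of configurations of volumes $V_j$ is \emph{almost minimizing} if its energy is $1+o(1)$ times the infimum at the same volume.

\begin{theorem}\label{thm:main}
Let $f_j$ be anchoring functions with $\omega(f_j)V_j^{2/5}\to+\infty$.
\begin{enumerate}
\item[\rm(i)] One has
\[
\inf\bigl\{E_{f_j}(A,n):(A,n)\in\mathcal A^1,\ |A|=V_j\bigr\}=(e_*+o(1))\,V_j^{3/5}.
\]
\item[\rm(ii)] Every almost minimizing sequence in $\mathcal A^1$ converges to the spindle if $27k_3>16\alpha$, and to the torus if $27k_3<16\alpha$.
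\item[\rm(iii)] If $27k_3^2>16\alpha^2$, then the infimum over $\mathcal A^2$ is $(e_\spn+o(1))V_j^{3/5}$, and every almost minimizing sequence in $\mathcal A^2$ converges to the spindle.
\end{enumerate}
\end{theorem}

In particular, the theorem applies to the minimizers with strong tangential anchoring constructed in \cite[Section~7]{GP}. The condition in (iii) holds whenever $k_3\ge k_1$.

\begin{theorem}\label{thm:ldg}
Fix $\Omega$, $F_b$, $w_p$, $w_v$, and $r\in(0,+\infty]$. Let $\omega=\omega_j$ and $\lambda=\lambda_j$ satisfy $\omega_jV_j^{2/5}\to+\infty$ and $\lambda_jV_j^{-2/5}\to0$. Then
\[
\inf_{|A|=V_j}E_0^r(Q,A)=(5+o(1))\Bigl(\frac{4\pi^4}{27}\,s_+^2\gamma_*^4\,V_j^3\Bigr)^{1/5}.
\]
Every almost minimizing sequence $(Q_j,A_j)$ converges to the spindle with $\alpha=s_+^2/\gamma_*$, in the sense that \eqref{eq:convergence} holds with $|Q_j-s_+(\tau\otimes\tau-\frac13I)|$ in place of $|n_j\times\tau|$.
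\end{theorem}

\begin{remark}
Let $27k_3>16\alpha$. By Brunn's theorem, the square root of the cross-sectional area of a convex set is concave on its support, whereas $\rho_\spn$ is not. Hence no almost minimizing sequence consists of convex sets. A slender circular-arc spindle has a parabolic profile. The least value of \eqref{eq:tube} among such profiles of unit volume is $(375/(32\pi^2))^{1/5}e_\spn\approx1.035\,e_\spn$.
\end{remark}

\section{Compactness and Geometric Preliminaries}\label{sec:compactness}
\subsection{Rescaling and flux estimates}
Let $E^\circ$ be the energy \eqref{eq:energy} with $f\equiv1$, and let
\[
\Phi(A,n):=\sum_\pm\int_J|n^\pm\cdot\nu|\,d\Hm^2 .
\]
For every anchoring function,
\begin{equation}\label{eq:anchoring}
E^\circ\le E_f,\qquad\Phi\le\omega(f)^{-1/2}E_f
\end{equation}
on droplets with $E_f<\infty$. Fix $N\in\{1,2\}$ and $\eps_j\to0$. We call a sequence in $\mathcal A^N$ \emph{slender} if
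\[
|A_j|=(1+o(1))\eps_j^5,\qquad E^\circ(A_j,n_j)\le C\eps_j^3,\qquad\Phi(A_j,n_j)=o(\eps_j^4).
\]
When analyzing a slender sequence, we dilate it by $1/\eps_j$ and keep the same notation. Then $|A_j|=(1+o(1))\eps_j^2$ and $\Phi=o(\eps_j^2)$. The original quantity $\eps_j^{-3}E^\circ$ becomes $\mathcal D_j+\mathcal P_j$, where
\[
\mathcal D_j:=\eps_j^{-2}\int_{A_j}W(n_j,\nabla n_j)\,dx,\qquad\mathcal P_j:=\eps_j^{-1}\sum_\pm\int_{J_j}|n_j^\pm|\,d\Hm^2 .
\]

Let $X:=\R^3\times\mathbb S^2$, with points $(x,u)$. For a unit vector $n$, set $[n]:=\{n\}$ if $N=1$ and $[n]:=\{n,-n\}$ if $N=2$. Set also $[0]:=\emptyset$. Define measures on $X$ by
\[
\int\zeta\,d\mu_j:=\eps_j^{-2}\int\sum_{u\in[n_j]}\zeta(x,u)\,dx,\qquad
\int\zeta\,d\sigma_j:=\eps_j^{-1}\sum_\pm\int_{J_j}\sum_{u\in[n_j^\pm]}\zeta(x,u)\,d\Hm^2 .
\]
Splay and bend are the functions $S_j(x,u):=(u\cdot n_j)\dv n_j$ and $\kappa_j(x,u):=(\nabla n_j)n_j$. By \eqref{eq:modes}, the measures
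\[
\eta_j:=\eps_j^{-2}(1+|\nabla n_j|^2)\Lm^3\mres A_j+\sum_\pm\bigl(\eps_j^{-1}|n_j^\pm|+\eps_j^{-2}|n_j^\pm\cdot\nu|\bigr)\Hm^2\mres J_j
\]
on $\R^3$ have bounded mass.

\begin{lemma}[Flux estimates]\label{lem:flux}
Let $\zeta\in C_c^1(\R^3\times\R^3)$ vanish for $x$ outside a compact set $K$, and let $Z_j:=\sum_{u\in[n_j]}\zeta(x,u)u$. Then
\begin{equation}\label{eq:div}
\eps_j^{-2}|\dv Z_j|(\R^3)\le C_\zeta\eta_j(K),\qquad\int\bigl(u\cdot\nabla_x\zeta+\kappa_j\cdot\nabla_u\zeta+S_j\zeta\bigr)d\mu_j\to0 .
\end{equation}
Suppose also that $\zeta\ge0$ is supported in $\{u\cdot e>0\}$ for some $e\in\mathbb S^2$. Let $F_j\in L^1(\R)$ be the density of the image of $\zeta^2(u\cdot e)\mu_j$ under $(x,u)\mapsto x\cdot e$. Then
\begin{equation}\label{eq:slices}
|DF_j|(\R)\le C_\zeta\eta_j(K),\qquad2\sqrt\pi\int_\R\sqrt{F_j}\,dz\le\int\zeta\,d\sigma_j+C_\zeta\eps_j\eta_j(K).
\end{equation}
The constant $C_\zeta$ depends only on $\|\zeta\|_{C^1}$.
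\end{lemma}

\begin{proof}
The field $Z_j$ can be written as a $C^1$ function of $(x,n_j)$ if $N=1$, and of $(x,n_j\otimes n_j)$ if $N=2$. By the chain rule in $SBV$, the measure $\dv Z_j$ is the sum of
\[
\sum_{u\in[n_j]}\bigl(u\cdot\nabla_x\zeta+\kappa_j\cdot\nabla_u\zeta+S_j\zeta\bigr)\Lm^3
\]
and a measure on $J_j$ whose density is at most $2\|\zeta\|_\infty\sum_\pm|n_j^\pm\cdot\nu|$ in absolute value. Since $\dv Z_j$ has integral zero and $\Phi=o(\eps_j^2)$, we obtain \eqref{eq:div}.

Let $\widetilde Z_j$ be the field associated with $\zeta^2$. For $h\in C_c^1(\R)$,
\[
\int F_jh'\,dz=\eps_j^{-2}\int\widetilde Z_j\cdot\nabla\bigl(h(x\cdot e)\bigr)dx ,
\]
so \eqref{eq:div} gives the bound on $DF_j$. Next set $g_j:=\sum_{u\in[n_j]}\zeta(x,u)\in SBV(\R^3)$. Then $\eps_j^2F_j(z)\le\int_{\{x\cdot e=z\}}g_j^2\,d\Hm^2$. We apply the sharp planar inequality $2\sqrt\pi\|g\|_{L^2(\R^2)}\le|Dg|(\R^2)$ on each plane and integrate in $z$. Using $|g_j^+-g_j^-|\le g_j^++g_j^-$, we find
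\[
2\sqrt\pi\,\eps_j\int\sqrt{F_j}\,dz\le|Dg_j|(\R^3)\le\eps_j\int\zeta\,d\sigma_j+C_\zeta\eps_j^2\eta_j(K).\qedhere
\]
\end{proof}

\subsection{Compactness of slender sequences}
For a unit-speed $C^1$ curve $x:I\to\R^3$, we write $\hat x:=(x,x'):I\to X$.

\begin{definition}
A \emph{filament} consists of a nonzero finite measure $\mu$ on $X$ and Borel functions $S\in L^2(\mu)$, $\kappa\in L^2(\mu;\R^3)$, and $\rho:X\to[0,\infty)$ with $1/\rho\in L^1(\mu)$, with the following properties.
\begin{enumerate}
\item[(F1)] $\int(u\cdot\nabla_x\zeta+\kappa\cdot\nabla_u\zeta+S\zeta)\,d\mu=0$ for every $\zeta\in C_c^1(\R^3\times\R^3)$.
\item[(F2)] If $x$ is a unit-speed $C^1$ curve and $\hat x$ is injective on a Borel set $B$, then $\mu(\hat x(B))\ge\pi\int_B\rho(\hat x)^2\,ds$.
\item[(F3)] If $N=2$, then $\mu$ and $\rho$ are invariant under $(x,u)\mapsto(x,-u)$.
\end{enumerate}
Its mass, elastic energy, and surface energy are
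\[
m:=\frac{\mu(X)}N,\qquad D:=\frac1N\int\bigl(\alpha S^2+k_3|\kappa|^2\bigr)d\mu,\qquad P:=\frac1N\int\frac2\rho\,d\mu .
\]
\end{definition}

Applying (F2) to all Borel subsets of $B$ gives $\int_{\hat x(B)}2\rho^{-1}d\mu\ge2\pi\int_B\rho(\hat x)\,ds$. If $x$ itself is injective on $B$, then $\hat x(B)$ is disjoint from its image under $u\mapsto-u$. Consequently,
\begin{equation}\label{eq:budget}
\int_B\rho(\hat x)\,ds\le\frac P{2\pi}\qquad\text{if}\quad
\begin{cases}N=1\text{ and }\hat x\text{ is injective on }B,\text{ or}\\N=2\text{ and }x\text{ is injective on }B.\end{cases}
\end{equation}

\begin{proposition}[Filament compactness]\label{prop:compactness}
For every slender sequence, there are a subsequence and at most countably many filaments, with masses $m_i$ and energies $D_i$, $P_i$, such that
\[
\sum_im_i=1,\qquad\sum_iD_i\le\liminf_j\mathcal D_j,\qquad\sum_iP_i\le\liminf_j\mathcal P_j .
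\]
The measure of each filament is a weak-$*$ limit of translates of $\mu_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: Local limits.}
Consider any sequence of translates. Along a subsequence, $\mu_j$, $\sigma_j$, $S_j\mu_j$, and $\kappa_j\mu_j$ converge against $C_c(X)$ to $\mu$, $\sigma$, $S\mu$, and $\kappa\mu$. The integrals of $S_j^2$ and $|\kappa_j|^2$ over open sets are lower semicontinuous \cite[Example~2.36]{AFP}. Property (F1) follows from \eqref{eq:div}. We will construct $\rho$ satisfying (F2), (F3), and $2\rho^{-1}\mu\le\sigma$.

\medskip\noindent\emph{Step 2: Cross sections are atomic.}
Fix $e\in\mathbb S^2$ and set $X_e:=X\cap\{u\cdot e>0\}$. For each $\zeta$ as in \eqref{eq:slices}, the functions $F_j$ are bounded in $BV$ and have uniformly bounded supports. They therefore converge in $L^1$ to the density of the image of $\zeta^2(u\cdot e)\mu$. In particular, we may disintegrate
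\[
(u\cdot e)\,\mu\mres X_e=\int_\R\mu_z^e\,dz,
\]
where $\mu_z^e$ is a Borel family of finite measures on $X_e\cap\{x\cdot e=z\}$. By \eqref{eq:slices},
\[
2\sqrt\pi\int_\R\Bigl(\int\zeta^2d\mu_z^e\Bigr)^{1/2}dz\le\int\zeta\,d\sigma .
\]
By approximation in $L^1(\mu+\sigma)$ and Fatou's lemma, this also holds for $\zeta=\chi_G$ with $G\subset X_e$ Borel.

Write $\sigma=2g\mu+\sigma^s$, where $g\ge0$ is a finite Borel function and $\sigma^s\perp\mu$. Remove from $G$ a $\mu$-null set carrying $\sigma^s$, and intersect $G$ with arbitrary slabs $\{z_1<x\cdot e<z_2\}$. We obtain, for a.e.\ $z$,
\begin{equation}\label{eq:atomic}
\Bigl(\int_G\frac g{u\cdot e}\,d\mu_z^e\Bigr)^2\ge\pi\mu_z^e(G),
\end{equation}
with both sides finite. For a.e.\ $z$, this holds simultaneously for all $G$ in a countable generating algebra. By the monotone class theorem, it then holds for all Borel $G\subset X_e$.

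By \eqref{eq:atomic}, every subset of $\{g\le M\,u\cdot e\}$ has $\mu_z^e$-measure zero or at least $\pi/M^2$. Since $M$ is arbitrary, $\mu_z^e$ is purely atomic. Applying \eqref{eq:atomic} to its atoms gives
\begin{equation}\label{eq:atom}
g(x,u)^2\,\mu^e_{x\cdot e}(\{(x,u)\})\ge\pi(u\cdot e)^2\qquad\text{for }\mu\text{-a.e. }(x,u)\in X_e .
\end{equation}

\medskip\noindent\emph{Step 3: The radius.}
Fix a countable dense set of directions $e$. Choose a Borel set of full $\mu$-measure on which \eqref{eq:atom} holds for all these directions with $u\cdot e>0$. On this set $g>0$. Define $\rho:=1/g$ there and $\rho:=0$ elsewhere. If $N=2$, the measures $\mu$ and $\sigma$ are even in $u$, so we may choose $g$ and this set even. Thus (F3) holds, and $2\rho^{-1}\mu\le\sigma$.

To prove (F2), fix $\delta\in(0,1)$. Split the parameter interval into countably many intervals $I'$, on each of which $x'\cdot e\ge1-\delta$ for one of the chosen directions. On $I'$ we may use $z=x(s)\cdot e$ as a variable, and \eqref{eq:atom} gives
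\[
\mu(\hat x(B\cap I'))=\int_{B\cap I'}\mu^e_{x(s)\cdot e}(\{\hat x(s)\})\,ds\ge\pi(1-\delta)^2\int_{B\cap I'}\rho(\hat x)^2\,ds .
\]
The sets $\hat x(B\cap I')$ are disjoint. Summing and letting $\delta\downarrow0$ proves (F2). Hence every nonzero local limit is a filament.

\medskip\noindent\emph{Step 4: No mass is lost.}
We use a concentration--compactness argument \cite{Lions}. By \eqref{eq:slices},
\[
\int\zeta^2(u\cdot e)\,d\mu_j\le\|F_j\|_\infty^{1/2}\int\sqrt{F_j}\,dz\le C_\zeta\,\eta_j(K)^{3/2}.
\]
Apply this with the six directions $\pm e_1,\pm e_2,\pm e_3$ and with translates of fixed cutoff functions. For every unit lattice cube $\mathsf Q$ we get $\mu_j(\mathsf Q\times\mathbb S^2)\le C\eta_j(3\mathsf Q)^{3/2}$, where $3\mathsf Q$ is the concentric triple. Thus $\sum_{\mathsf Q}\mu_j(\mathsf Q\times\mathbb S^2)^{2/3}\le C$.

List distinct cubes in order of decreasing mass, including all those of positive mass, and let $z_j^1,z_j^2,\dots$ be their centers. The $k$th cube has mass at most $Ck^{-3/2}$, so the mass outside the first $k$ cubes is at most $Ck^{-1/2}$. Along a diagonal subsequence, each difference $z_j^k-z_j^l$ is either eventually constant or divergent. The first alternative defines an equivalence relation on the indices. Choose one representative in each class, and apply Steps 1--3 to the corresponding translates.

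Balls of any fixed radius around finitely many representatives are eventually disjoint. With \eqref{eq:modes} and lower semicontinuity, this gives the two energy inequalities and $\sum m_i\le1$. Conversely, the first $k$ cubes eventually lie in finitely many such balls, so $\sum m_i\ge1-Ck^{-1/2}$ for every $k$.
\end{proof}

\subsection{Curves and superposition}
We use three known results.

\emph{Fenchel's theorem} \cite{Milnor}. If $x\in H^2([s_1,s_2];\R^3)$ has unit speed, $s_1<s_2$, and $\hat x(s_1)=\hat x(s_2)$, then $\int|x''|\ge2\pi$. Equality holds only for convex plane curves.

\emph{The sharp Nash inequality} \cite{CL,Nagy}. For nonnegative $\psi\in H^1(\R)\cap L^1(\R)$,
\begin{equation}\label{eq:nash}
\Bigl(\int\psi'^2\Bigr)\Bigl(\int\psi\Bigr)^4\ge\frac{16\pi^2}{27}\Bigl(\int\psi^2\Bigr)^3 .
\end{equation}
Equality holds only for multiples, dilates, and translates of $(1+\cos s)\chi_{[-\pi,\pi]}$.

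\emph{The superposition principle} \cite[Theorem~1.1]{BCF}. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of nonnegative measures supported in a fixed compact subset of $\R^d$. Suppose that
\[
\partial_t\mu_t+\dv(v\mu_t)=g\mu_t,\qquad\int_0^T\!\!\int(|v|^2+g^2)\,d\mu_t\,dt<\infty,
\]
with $v$ and $g$ Borel. Then there is a measure $\Pi$ on pairs $(h,\xi)$ such that
\begin{equation}\label{eq:superposition}
\mu_t=\int h(t)\,\delta_{\xi(t)}\,d\Pi(h,\xi)\qquad\text{for every }t .
\end{equation}
For $\Pi$-a.e.\ pair, $h\ge0$ is an absolutely continuous solution of $h'=g(t,\xi)h$, and $\xi$ is a locally absolutely continuous solution of $\xi'=v(t,\xi)$ on $\{h>0\}$.

\section{Lower Bound}\label{sec:lower}
Set
\[
\beta_1:=\frac4{27},\qquad\beta_2:=\frac1{\sqrt{27}} .
\]
In the next two subsections, $I=[0,T]$, the curve $x\in H^2(I;\R^3)$ has unit speed, and $R:I\to(0,\infty)$ is measurable with $1/R\in L^1(I)$. Under hypotheses modeled on \eqref{eq:budget}, we prove
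\begin{equation}\label{eq:curve}
\int_I\Bigl(\psi'^2+\beta_N|x''|^2\psi^2+\frac\theta R\psi^2\Bigr)ds\ge\Bigl(\frac{2\pi\theta}p\Bigr)^{2/3}\int_I\psi^2\,ds
\end{equation}
for all $\psi\in H_0^1(I)$ and $\theta>0$. Here $p>0$ is the bound appearing in the hypothesis. Dilating the curve by $t:=(2\pi\theta/p)^{1/3}$ and multiplying $R$ by $t^2/\theta$ reduces the proof to $\theta=1$ and $p=2\pi$.

\subsection{Oriented curves}
We begin with an estimate that requires no boundary condition.

\begin{lemma}[Intervals with free ends]\label{lem:neumann}
Let $I'\subset I$ be a compact interval, $0\le k\in L^2(I')$, and $0\le\psi\in H^1(I')$ with $\psi\not\equiv0$. Suppose that
\[
\int_{I'}\bigl(\psi'^2+(\beta_1k^2+R^{-1}-1)\psi^2\bigr)ds\le0 .
\]
Then $\int_{I'}R\ge\min\{\pi,\int_{I'}k\}$. If $\psi$ has a zero in $I'$, then $\int_{I'}R\ge\pi$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the claimed lower bound. Set $a:=\int\psi$, $b:=\int\psi^2$, and $q:=\int R$, which we may assume finite. If $\psi>0$, then $\int k^2\psi^2\ge\Theta^2/\int\psi^{-2}$ by Cauchy--Schwarz. If $\psi(s_0)=0$, then $\psi^2\le C|s-s_0|$, so $\int\psi^{-2}=\infty$ and the same inequality is trivial. Since $\Theta\le\pi$, Lemma~\ref{lem:interval} gives
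\[
\int(\psi'^2+\beta_1k^2\psi^2)\ge\frac{\Theta^2}{\pi^2}\Bigl(\int\psi'^2+\frac{4\pi^2}{27\int\psi^{-2}}\Bigr)\ge\frac{4\Theta^2b^3}{27a^4}.
\]
Also $\int\psi^2/R\ge a^2/q$. By the hypothesis and the arithmetic--geometric mean inequality,
\[
b\ge\frac{4\Theta^2b^3}{27a^4}+\frac{a^2}{2q}+\frac{a^2}{2q}\ge b\Bigl(\frac\Theta q\Bigr)^{2/3}.\qedhere
\]
\end{proof}

\begin{proposition}[Oriented curve inequality]\label{prop:oriented}
Suppose that $\int_{I'}R\le p$ for every subinterval $I'$ on which $\hat x$ is injective. Then \eqref{eq:curve} holds with $N=1$.
\end{proposition}

\begin{proof}
Take $\theta=1$ and $p=2\pi$, and suppose that \eqref{eq:curve} fails. For small $\delta>0$, it still fails after replacing $|x''|$ by $k:=|x''|+\delta$ and $R$ by $(1-\delta)R$. After these replacements, Fenchel's theorem shows that, for every subinterval $I'$,
\begin{equation}\label{eq:window}
\int_{I'}k\le2\pi\quad\Longrightarrow\quad\int_{I'}R<2\pi .
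\end{equation}
The potential $U:=\beta_1k^2+R^{-1}-1$ is integrable, and the first Dirichlet eigenvalue of $-\partial_s^2+U$ is negative. Let $\psi\in C^1(I)$ be the corresponding eigenfunction, positive in $(0,T)$. Then $\psi'(0)>0>\psi'(T)$. If $s_1<s_2$ and $\psi'(s_1)\ge0\ge\psi'(s_2)$, integration by parts gives
\begin{equation}\label{eq:negative}
\int_{s_1}^{s_2}(\psi'^2+U\psi^2)\,ds\le[\psi\psi']_{s_1}^{s_2}\le0 .
\end{equation}

Let $s(\vartheta)$ be the inverse of $s\mapsto\int_0^sk$, extended to $\R$ by the constants $0$ and $T$. Set
\[
y(\vartheta):=\int_0^{s(\vartheta)}R\,ds-\vartheta,\qquad d(\vartheta):=\psi'(s(\vartheta)).
\]
These functions have two properties:
\begin{enumerate}
\item[(a)] $y(\vartheta+2\pi)<y(\vartheta)$ for every $\vartheta\in\R$;
\item[(b)] $y(\vartheta_1)\le y(\vartheta_2)$ whenever $0\le\vartheta_2-\vartheta_1\le\pi$ and $d(\vartheta_1)\ge0\ge d(\vartheta_2)$.
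\end{enumerate}
Property (a) is \eqref{eq:window}. For (b), let $\vartheta_1<\vartheta_2$. The sign conditions imply $s(\vartheta_1)<s(\vartheta_2)$. Between these two points, either $\int k=\vartheta_2-\vartheta_1$ or $\psi$ vanishes at an endpoint. In both cases, \eqref{eq:negative} and Lemma~\ref{lem:neumann} give $\int R\ge\vartheta_2-\vartheta_1$, which is (b).

The function $d$ is continuous, positive near $-\infty$, and negative near $+\infty$. Call a component of $\{d\ne0\}$ \emph{long} if its length exceeds $\pi$. There are finitely many long components, and $d$ is positive on the first and negative on the last. Hence there are two consecutive long components with $d>0$ on the left one and $d<0$ on the right one. Let $c\le c'$ be the right endpoint of the former and the left endpoint of the latter.

All gaps between zeros of $d$ in $[c,c']$ have length at most $\pi$. Thus $c$ is joined to $c'$ by a finite increasing chain of zeros with steps at most $\pi$. Property (b) yields
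\[
y(\vartheta_1)\le y(c)\le y(c')\le y(\vartheta_2)\qquad\text{for }\vartheta_1\in[c-\pi,c],\quad\vartheta_2\in[c',c'+\pi].
\]
The differences $\vartheta_2-\vartheta_1$ fill the interval $[c'-c,c'-c+2\pi]$, which contains a positive multiple of $2\pi$. This contradicts (a).
\end{proof}

\subsection{Unoriented curves}
\begin{proposition}[Unoriented curve inequality]\label{prop:unoriented}
Suppose that $R=\bar R\circ x$ a.e., where $\bar R\ge0$ is Borel and $\int_{x(I)}\bar R\,d\Hm^1\le p$. Then \eqref{eq:curve} holds with $N=2$.
\end{proposition}

\begin{proof}
Take $\theta=1$ and $p=2\pi$. By multiplying $\bar R$ by $1-\delta$ and letting $\delta\downarrow0$ at the end, we may assume that $\int_{x(I)}\bar R\,d\Hm^1<2\pi$. The density
\[
G(\xi):=\frac8\pi(1+|\xi|^2)^{-3}
\]
has integral $2\pi$ over $\R^3$. Choose $M$ with $\int_{B_M}G=\int_{x(I)}\bar R\,d\Hm^1$. By Brenier's theorem \cite{Brenier}, there is a convex function $h$ on $B_M$ whose gradient maps $G\,\Lm^3\mres B_M$ to $\bar R\,\Hm^1\mres x(I)$. Set
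\[
\varphi(s):=\sup_{\xi\in B_M}\bigl(x(s)\cdot\xi-h(\xi)\bigr),\qquad k:=|x''| .
\]
The function $\varphi$ is Lipschitz, and it becomes convex after adding a second primitive of $Mk$. Its right derivative $\phi$ therefore has bounded variation and satisfies $D\phi\ge\phi'\Lm^1$, where $\phi'$ is the pointwise derivative.

Choose an orthonormal $H^1$ frame $\nu_1,\nu_2$ of the normal planes of $x$. Let $I_0$ be a Borel set of full measure, consisting of interior points at which $\phi$, $x'$, $\nu_1$, and $\nu_2$ are differentiable. If $s\in I_0$ and $\nabla h(\xi)=x(s)$, then $\varphi-\xi\cdot x$ has a minimum at $s$. Hence
\[
\xi\cdot x'(s)=\phi(s),\qquad\phi'(s)-\xi\cdot x''(s)\ge0 .
\]
The map $\Psi(s,y):=\phi(s)x'(s)+y_1\nu_1(s)+y_2\nu_2(s)$ is differentiable at each point of $I_0\times\R^2$, with Jacobian $|\phi'-\Psi\cdot x''|$. This set is a countable union of pieces on which $\Psi$ is Lipschitz, so the area formula applies. For a Borel set $B\subset I_0$ on which $x$ is injective, it gives
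\[
\int_BR\,ds=\int_{\{\nabla h\in x(B)\}}G\,d\xi\le\int_B\int_{\R^2}G(\Psi)\,(\phi'-\Psi\cdot x'')_+\,dy\,ds .
\]

Set $b:=1+\phi^2$, and define $a_\pm\ge0$ by
\[
\phi'=b(a_+-a_-),\qquad k^2=4b\,a_+a_- .
\]
Since $x$ is locally injective and $B$ is arbitrary, integrating in $y$ gives, a.e.\ in $I$,
\[
R\le\frac3{b^2}\int_\R\frac{(\phi'-k\sqrt b\,t)_+}{(1+t^2)^{5/2}}\,dt=\frac{\bigl(\phi'+\sqrt{\phi'^2+bk^2}\,\bigr)^2}{b^2\sqrt{\phi'^2+bk^2}}=\frac{4a_+^2}{b(a_++a_-)} .
\]
Here $a_+>0$, because otherwise the integral would vanish while $R>0$. It follows that
\[
\frac{\phi'+\beta_2k^2+R^{-1}}b\ge\Bigl(a_++\frac1{4a_+}\Bigr)+a_-\Bigl(4\beta_2a_++\frac1{4a_+^2}-1\Bigr)\ge1,
\]
since $4\beta_2a+(4a^2)^{-1}\ge3\beta_2^{2/3}=1$ for every $a>0$. Thus $\beta_2k^2+R^{-1}-1\ge\phi^2-\phi'$. For $\psi\in H_0^1(I)$ we conclude that
\[
\int_I\bigl(\psi'^2+(\beta_2k^2+R^{-1}-1)\psi^2\bigr)\ge\int_I(\psi'^2+\phi^2\psi^2)-\int_I\psi^2\,dD\phi=\int_I(\psi'+\phi\psi)^2\ge0 .\qedhere
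\]
\end{proof}

\subsection{The energy of a filament}
\begin{proposition}[Nash inequality for filaments]\label{prop:filament}
Every filament satisfies
\[
D_0P^4\ge\frac{256\pi^4}{27}m^3,\qquad\text{where}\quad D_0:=\frac1N\int\Bigl(\frac{S^2}4+\beta_N|\kappa|^2\Bigr)d\mu .
\]
\end{proposition}

\begin{proof}
Let $x$ be a unit-speed $H^2$ curve on a compact interval, and suppose that $R:=\rho\circ\hat x$ satisfies $1/R\in L^1$. We claim that \eqref{eq:curve} holds with $p=P/(2\pi)$. For $N=1$, this follows from \eqref{eq:budget} and Proposition~\ref{prop:oriented}.

For $N=2$, let $B$ be the Borel set of times at which $x$ visits a point for the first time, and set $\bar R(x(s)):=R(s)$ for $s\in B$. By \eqref{eq:budget}, $\int\bar R\,d\Hm^1\le p$. A pair $(s,t)$ with $x(s)=x(t)$ and $x'(s)\ne\pm x'(t)$ is an isolated zero of $x(s)-x(t)$, so there are only countably many such pairs. By (F3), $R=\bar R\circ x$ a.e., and Proposition~\ref{prop:unoriented} proves the claim.

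Choose $\chi_0\in C_c^\infty(\R^3)$ with $\chi_0(0)=1$, and set $\chi(t,x):=\sin(\pi t/T)\chi_0(x/T)$. By (F1), the measures $\mu_t:=\chi(t,\cdot)^2\mu$ on $\R^6$ satisfy the hypotheses of the superposition principle with
\[
v=(u,\kappa),\qquad g=S+2(\partial_t\chi+u\cdot\nabla_x\chi)/\chi\quad\text{on }\{\chi\neq0\}.
\]
By \eqref{eq:superposition}, $\Pi$-a.e.\ pair $(h,\xi)$ satisfies $h(0)=h(T)=0$, takes values $\xi\in X$ on $\{h>0\}$, and has
\[
\int_0^Th\,\bigl(g^2+|\kappa|^2+\rho^{-1}\bigr)(t,\xi)\,dt<\infty .
\]
On each compact interval in $\{h>0\}$, therefore, $\xi=\hat x$ for a curve as in the claim, with $x''=\kappa(\hat x)$. Moreover, $\psi:=\sqrt h$ satisfies $\psi'=g\psi/2$ there.

For $\delta>0$, the function $(\psi-\delta)_+$ is supported in finitely many such intervals. Apply \eqref{eq:curve} to it, let $\delta\downarrow0$, and integrate with respect to $\Pi$. This gives
\[
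\int_0^T\!\!\int\Bigl(\frac{g^2}4+\beta_N|\kappa|^2+\frac\theta\rho-\Bigl(\frac{4\pi^2\theta}P\Bigr)^{2/3}\Bigr)\chi^2\,d\mu\,dt\ge0 .
\]
Since $g\chi=S\chi+O(1/T)$, dividing by $T$ and letting $T\to\infty$ yields
\[
D_0+\frac{\theta P}2\ge\Bigl(\frac{4\pi^2\theta}P\Bigr)^{2/3}m .
\]
Choose $\theta$ so that $(4\pi^2\theta/P)^{1/3}=16\pi^2m/(3P^2)$. The assertion follows.
\end{proof}

From now on we assume that either $N=1$, or $N=2$ and $27k_3^2>16\alpha^2$. In the second case $k_3>4\beta_2\alpha$ and $e_*=e_\spn$. Set $c_*:=\min\{4\alpha,k_3/\beta_N\}$. In both cases $D\ge c_*D_0$ and $e_*=5(\pi^4c_*/27)^{1/5}$. The arithmetic--geometric mean inequality and Proposition~\ref{prop:filament} give
\begin{equation}\label{eq:chain}
D+P\ge5\Bigl(\frac{DP^4}{256}\Bigr)^{1/5}\ge5\Bigl(\frac{c_*D_0P^4}{256}\Bigr)^{1/5}\ge e_*m^{3/5}.
\end{equation}

If $27k_3\ne16\alpha$, let $(\Gamma_*,\rho_*)$ be whichever of the spindle and the torus has energy $e_*$.

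\begin{proposition}[Equality cases]\label{prop:rigidity}
Let $27k_3\ne16\alpha$, and consider a filament with $m=1$ and $D+P=e_*$. Then $P=2\pi\int_{\Gamma_*}\rho_*$. After a rigid motion, the projection of $\mu/N$ to $\R^3$ is $\pi\rho_*^2\,\Hm^1\mres\Gamma_*$, and $u=\pm\tau(x)$ holds $\mu$-a.e.
\end{proposition}

\begin{proof}
Equality holds throughout \eqref{eq:chain}. Hence $D=c_*D_0$ and $P=4D=\frac45e_*$, which is the stated value of $P$.

\medskip\noindent\emph{Case $27k_3>16\alpha$.}
Here $k_3>4\beta_N\alpha$, so $D=c_*D_0$ forces $\kappa=0$. The space $X$ is partitioned into oriented lines $\Sigma=\{(y+su,u):s\in\R\}$ with $y\perp u$. Disintegrate $\mu$ into probability measures $\mu_\Sigma$ on these lines. Testing (F1) with products $\zeta_1(y,u)\zeta_2(s)$ shows that $\partial_s\mu_\Sigma=S\mu_\Sigma$ for almost every $\Sigma$. In particular, $\mu_\Sigma$ is absolutely continuous.

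Since $\rho>0$ holds $\mu_\Sigma$-a.e., we have $\int_\Sigma\rho^2ds>0$, and (F2) gives $\mu(\Sigma)>0$. Thus $\mu$ is carried by countably many lines $\Sigma_i$ of positive measure. Write $\mu\mres\Sigma_i=\pi\psi_i^2\,ds$ with $\psi_i\ge0$. Then $\psi_i\in H^1(\R)$ and $2\psi_i'=S\psi_i$, while (F2) gives $\rho\le\psi_i$ a.e. By \eqref{eq:nash} and the arithmetic--geometric mean inequality,
\[
Ne_\spn=N(D+P)\ge\sum_i\pi\int_\R\bigl(4\alpha\psi_i'^2+2\psi_i\bigr)ds\ge e_\spn\sum_i\mu(\Sigma_i)^{3/5}.
\]
The numbers $\mu(\Sigma_i)$ sum to $N$, and each is at most $1$, by (F3) when $N=2$. Hence each equals $1$. There is therefore a single line, with both orientations if $N=2$. The equality cases in the last estimate show that $\psi_i$ is a translate of $\rho_\spn$.

\medskip\noindent\emph{Case $27k_3<16\alpha$.}
Here $N=1$, and $D=c_*D_0$ forces $S=0$. Equality in Proposition~\ref{prop:filament} then reads $\|\kappa\|_{L^2(\mu)}=8\pi^2/P^2$. Apply \eqref{eq:superposition} to $\mu_t=\mu$ with $g=0$. The weights $h$ are constant, and the curves $\xi=\hat x$ of positive weight are defined on all of $[0,T]$.

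For each such curve, split $[0,T]$ into at most $1+\frac1{2\pi}\int_0^T|x''|$ intervals of total curvature less than $2\pi$. Fenchel's theorem and \eqref{eq:budget} give
\[
\int_0^T\rho(\hat x)\,ds\le\frac P{2\pi}\Bigl(1+\frac1{2\pi}\int_0^T|\kappa(\hat x)|\,ds\Bigr).
\]
Integrate against $h\,d\Pi$, divide by $T$, and let $T\to\infty$. With two applications of Cauchy--Schwarz, we obtain
\[
\frac2P\le\int\rho\,d\mu\le\frac P{4\pi^2}\int|\kappa|\,d\mu\le\frac P{4\pi^2}\|\kappa\|_{L^2(\mu)}=\frac2P .
\]
Thus $\rho$ and $|\kappa|$ are constant $\mu$-a.e. Since $P=\frac45e_\tor$, their values are $\rho_\tor$ and $1/\ell$.

Choose $T>2\pi\ell$ and a curve along which these values are taken a.e. We have $P/(2\pi)=2\pi\ell\rho_\tor$. By \eqref{eq:budget}, $\hat x$ is not injective on $[0,2\pi\ell+\delta]$ for any small $\delta>0$. By Fenchel's theorem, two times with the same image differ by at least $2\pi\ell$. Letting $\delta\downarrow0$ gives $\hat x(0)=\hat x(2\pi\ell)$.

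This closed curve has total curvature $2\pi$ and constant curvature, so it is a circle of radius $\ell$. By (F2), its lift carries at least the measure $\pi\rho_\tor^2\,ds$. That measure has total mass $1$, so it equals $\mu$.
\end{proof}

\subsection{Proof of the lower-bound inequality}
\begin{proposition}[Lower bound]\label{prop:lower}
Every slender sequence satisfies $\liminf_j(\mathcal D_j+\mathcal P_j)\ge e_*$. If $\mathcal D_j+\mathcal P_j\to e_*$, then a subsequence of translates of $\mu_j$ converges narrowly to the measure of a filament with $m=1$ and $D+P=e_*$. Along this subsequence, $\mathcal P_j\to P$.
\end{proposition}

\begin{proof}
Pass to a subsequence realizing the lower limit. Proposition~\ref{prop:compactness} and \eqref{eq:chain} give
\[
\liminf_j(\mathcal D_j+\mathcal P_j)\ge\sum_i(D_i+P_i)\ge e_*\sum_im_i^{3/5}\ge e_* .
\]
In the case of equality there is exactly one filament, and its mass is $1$. Since $\mu_j(X)\to N$, the convergence is narrow. Finally, $\liminf\mathcal D_j\ge D$, $\liminf\mathcal P_j\ge P$, and $\mathcal D_j+\mathcal P_j\to D+P$, so $\mathcal P_j\to P$.
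\end{proof}

\section{Recovery Sequences and the Upper Bound}\label{sec:upper}
\begin{proposition}[Recovery sequences]\label{prop:upper}
For small $\eps>0$, there are droplets in $\mathcal A^1\subset\mathcal A^2$ of volume $\eps^5$ and diameter $O(\eps)$, with $\Phi=0$, whose energies are $(e_\spn+O(\eps))\eps^3$ and $(e_\tor+O(\eps))\eps^3$, respectively, for every anchoring function.
\end{proposition}

\begin{proof}
We work in the dilated variables and write $x=\bar x+x_3e_3$ with $\bar x\perp e_3$. For the spindle, set $\rho:=\rho_\spn$ and $b:=\rho'/\rho$, and define
\[
A:=\{|x_3|<L/2,\ |\bar x|<\eps\rho(x_3)\},\qquad n:=\frac{e_3+b(x_3)\bar x}{\sqrt{1+b(x_3)^2|\bar x|^2}}\,\chi_A .
\]
Then $|A|=\eps^2$. The normal to $\partial A$ is parallel to $\bar x/|\bar x|-\eps\rho'e_3$, so $n$ is tangent to $\partial A$. Since $\rho'$, $\rho''$, and $\rho'^2/\rho$ are bounded, we have $(|b|+|b'|)|\bar x|\le C\eps$ in $A$. Hence
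\[
n=e_3+O(\eps),\qquad\nabla n=b\,(I-e_3\otimes e_3)+O(\eps)(1+|b|),\qquad W=4\alpha b^2+O(\eps)(1+b^2).
\]
Moreover,
\[
\eps^{-2}\int_Ab^2\,dx=\pi\int\rho'^2\,ds,\qquad\eps^{-1}\Hm^2(\partial A)=2\pi\int\rho\sqrt{1+\eps^2\rho'^2}\,ds .
\]
Thus $n\in SBV$, and the rescaled energy is $e_\spn+O(\eps)$.

For the torus, take $A:=\{\dist(x,\Gamma_\tor)<\eps\rho_\tor\}$ and $n:=\chi_A\,e_3\times\bar x/|\bar x|$. This field is tangent to $\partial A$, and $W=k_3/|\bar x|^2=k_3/\ell^2+O(\eps)$. The volume is $\eps^2$ and the area is $4\pi^2\ell\eps\rho_\tor$, which gives the result.
\end{proof}

\section{Convergence of Optimal Shapes}\label{sec:shape}
\subsection{Cross sections}
Narrow convergence of $\mu_j$ locates the droplet only on the scale of its length. We now use the convergence of the surface energy to resolve its cross sections.

\begin{proposition}[Convergence of shapes]\label{prop:shape}
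Let $27k_3\ne16\alpha$. Every slender sequence with $\mathcal D_j+\mathcal P_j\to e_*$ converges to $(\Gamma_*,\rho_*)$ in the sense of \eqref{eq:convergence}.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a convergent subsequence. We may therefore assume the conclusions of Propositions~\ref{prop:rigidity} and \ref{prop:lower}.

Let $\widehat\Gamma$ be the line or circle containing $\Gamma_*$, and extend $\rho_*$ by zero. In the tubular neighborhood $U_\delta$ of $\widehat\Gamma$ of small radius $\delta$, let $s(x)$ be the arclength coordinate of the nearest point. Then $\nabla s=|\nabla s|\,\tau(s)$ and $|\nabla s|=1+O(\delta)$.

By narrow convergence, there are $\delta_j\to0$ with $\eps_j/\delta_j\to0$ and $|A_j\setminus U_{\delta_j}|=o(\eps_j^2)$. By the coarea formula, there is $t_j\in(\delta_j,2\delta_j)$ such that $A_j':=A_j\cap U_{t_j}$ satisfies
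\[
\Per(A_j')\le\Per(A_j)+|A_j|/\delta_j\le\eps_j(\mathcal P_j+o(1)).
\]
Let $\eps_j^2a_j(s)$ and $\eps_jp_j(s)$ be the area and perimeter of the section $A_{j,s}'$ of $A_j'$ by the normal disc at $s$. The coarea formula on $\partial^*A_j'$ gives
\begin{equation}\label{eq:perimeters}
\limsup_j\int p_j\,ds\le P=2\pi\int\rho_*\,ds .
\end{equation}

We claim that $a_j\to\pi\rho_*^2$ in $L^1(\widehat\Gamma)$. Choose a smooth cutoff $0\le\zeta_0\le1$ that equals $1$ near $\Gamma_*$ and has compact support in a fixed tubular neighborhood. Set $Z_j:=\zeta_0\,(n_j\cdot\tau)n_j$, and let $\eps_j^2F_j(s)$ be the flux of $Z_j$ through the normal disc at $s$. For every test function $h$ on $\widehat\Gamma$,
\[
\int F_jh'\,ds=\eps_j^{-2}\int Z_j\cdot\nabla(h\circ s)\,dx .
\]
By \eqref{eq:div} with $\zeta=\zeta_0(u\cdot\tau)/N$ on $X$, the functions $F_j$ are bounded in $BV$. Their supports are uniformly bounded, and they converge to $\pi\rho_*^2$ as measures. Hence they converge in $L^1$. Narrow convergence also gives
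\begin{equation}\label{eq:alignment}
\|a_j-F_j\|_{L^1}\le C\eps_j^{-2}\Bigl(|A_j\setminus A_j'|+\int_{A_j}\bigl(1-\zeta_0(n_j\cdot\tau)^2\bigr)dx\Bigr)\to0,
\end{equation}
which proves the claim.

By the claim and \eqref{eq:perimeters}, the isoperimetric deficits $d_j:=p_j-2\sqrt{\pi a_j}\ge0$ tend to zero in $L^1$. The quantitative isoperimetric inequality \cite{FMP} states that every planar set $G$ of finite area and perimeter admits a disc $B$ of equal area with
\[
|G\triangle B|\le C|G|^{3/4}\bigl(\Per(G)-2\sqrt{\pi|G|}\bigr)^{1/2}.
\]
Let $B_s(c)$ be the disc of center $c$ and radius $\eps_j\rho_*(s)$ in the normal plane at $s$. Then
\[
\eps_j^{-2}\inf_c\Hm^2\bigl(A_{j,s}'\triangle B_s(c)\bigr)\le\min\bigl\{2a_j,\,Ca_j^{3/4}d_j^{1/2}\bigr\}+|a_j-\pi\rho_*^2| .
\]
The right-hand side tends to zero in $L^1(\Gamma_*)$ by Vitali's theorem, and $\int_{\widehat\Gamma\setminus\Gamma_*}a_j\to0$.

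Choose Borel centers $c_j(s)$ that realize the infimum up to $\eps_j^2/j$, by selecting from a countable dense family. If the chosen disc misses the section, replace its center by $0$; this does not increase the error. Then $|c_j|\le2\delta_j+\eps_j\max\rho_*\to0$. Integrating in $s$ and undoing the dilation gives $|A_j\triangle T_j|=o(\eps_j^5)$. The estimate for the director follows from the convergence of the integral in \eqref{eq:alignment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives the upper bounds. By \eqref{eq:anchoring} and $\omega(f_j)\eps_j^2\to\infty$, every sequence with volumes $\eps_j^5$ and energies $O(\eps_j^3)$ is slender. Proposition~\ref{prop:lower} therefore gives the lower bounds, with $N=1$ in (i) and $N=2$ in (iii). An almost minimizing sequence then satisfies $\mathcal D_j+\mathcal P_j\to e_*$, and Proposition~\ref{prop:shape} applies.
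\end{proof}

\subsection{The Landau--de Gennes energy}
\begin{proof}[Proof of Theorem~\ref{thm:ldg}]
We work in the original variables. Let all four Frank constants equal $2s_+^2/\gamma_*$, so that $\alpha=s_+^2/\gamma_*$ and $27k_3^2>16\alpha^2$. For $Q=s_+(n\otimes n-\frac13I)$ we then have $|\nabla Q|^2=\gamma_*W(n,\nabla n)$. The asserted value of the infimum is $(\gamma_*e_\spn+o(1))\eps_j^3$.

\medskip\noindent\emph{Step 1: Upper bound.}
For large $j$, a translate of the spindle of Proposition~\ref{prop:upper} is compactly contained in $\Omega$. Equip it with $Q=s_+(n\otimes n-\frac13I)$. Its energy is $(\gamma_*e_\spn+o(1))\eps_j^3$. To obtain a $C^2$ boundary, replace the two tips by smooth caps inside the spindle, restrict $Q$, and restore the volume by a dilation. For fixed $j$, the density $\gamma_r$ is bounded on $\mathcal N\times\mathbb S^2$. The area of the caps and the removed volume can be made arbitrarily small, and hence so can the change in energy.

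\medskip\noindent\emph{Step 2: Reduction to a line field.}
Let $|A_j|=\eps_j^5$ and $E_0^r(Q_j,A_j)\le C\eps_j^3$. Then $\int_{A_j}F_b(Q_j)\le C\lambda_j\eps_j^3=o(\eps_j^5)$. Set $d_j:=\dist(Q_j,\mathcal N)$ on $A_j$. Since $F_b$ has a positive lower bound outside each neighborhood of $\mathcal N$, we may choose $\delta_j\to0$ so slowly that
\[
|\{d_j>\delta_j\}|=o(\delta_j^2\eps_j^5).
\]
By the coarea formula, there is $t_j\in(\delta_j,2\delta_j)$ such that $\widetilde A_j:=\{d_j<t_j\}$ has finite perimeter and
\begin{equation}\label{eq:cut}
\Hm^2(\partial^*\widetilde A_j\cap A_j)\le\delta_j^{-1}\|\nabla Q_j\|_{L^2(A_j)}\,|\{d_j>\delta_j\}|^{1/2}=o(\eps_j^4).
\end{equation}
Also $|A_j\setminus\widetilde A_j|=o(\eps_j^5)$.

On $\widetilde A_j$, let $n_j$ be a unit eigenvector for the largest eigenvalue of $Q_j$, and set $n_j:=0$ elsewhere. The tensor $s_+(n_j\otimes n_j-\frac13I)$ is the nearest-point projection of $Q_j$ to $\mathcal N$. This projection is smooth near $\mathcal N$, and its derivative has norm at most $1+C\delta_j$ at the values in question. Hence $(\widetilde A_j,n_j)\in\mathcal A^2$, its jump set is $\partial^*\widetilde A_j$, and
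\[
\gamma_*W(n_j,\nabla n_j)\le(1+C\delta_j)|\nabla Q_j|^2\qquad\text{a.e. in }\widetilde A_j .
\]
At $\Hm^2$-a.e.\ point of $\partial^*\widetilde A_j\cap\partial A_j$, we have $\dist(Q_j^-,\mathcal N)\le t_j$. The inner trace of $n_j$ is there an eigenvector of $Q_j^-+\frac{s_+}3I$ with eigenvalue at least $s_+/3$. Therefore
\[
\gamma_r(Q_j^-,\nu)\ge\gamma_*-o(1),\qquad\gamma_r(Q_j^-,\nu)\ge\frac{w_ps_+}9\sqrt{\omega_j}\,|n_j\cdot\nu| .
\]
Together with \eqref{eq:cut}, these estimates give
\begin{align*}
\gamma_*E^\circ(\widetilde A_j,n_j)&\le E_0^r(Q_j,A_j)+o(\eps_j^3),\\
\Phi(\widetilde A_j,n_j)&\le C\omega_j^{-1/2}\eps_j^3+o(\eps_j^4)=o(\eps_j^4).
\end{align*}

\medskip\noindent\emph{Step 3: Lower bound and shape.}
The sequence $(\widetilde A_j,n_j)$ is slender in $\mathcal A^2$, so Proposition~\ref{prop:lower} gives the lower bound. If $(Q_j,A_j)$ is almost minimizing, Proposition~\ref{prop:shape} shows that $(\widetilde A_j,n_j)$ converges to the spindle. On $\widetilde A_j$,
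\[
\bigl|Q_j-s_+(\tau\otimes\tau-\tfrac13I)\bigr|\le2\delta_j+\sqrt2\,s_+|n_j\times\tau| .
\]
On $A_j\setminus\widetilde A_j$, the square of the left-hand side is at most $C(1+F_b(Q_j))$, whose integral over this set is $o(\eps_j^5)$. This proves the stated convergence.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
In the slender regime, the optimal oriented nematic droplet is a cosine-squared spindle for $27k_3>16k_1-8k_{24}$ and a round torus under the opposite inequality. The spindle is also optimal for line fields when $27k_3^2>16\alpha^2$, and for the sharp-interface Landau--de Gennes energy of \cite{GWZ} with $r>0$.

These statements concern the limit $V\to0$. They do not show that a minimizer of positive volume has exact cusps or is homeomorphic to a solid torus. At $27k_3=16\alpha$ we have determined the energy, which both shapes attain, but have not classified all limits. It remains open whether the threshold $27k_3=16\alpha$ is also sharp for line fields, and which profiles arise when $\omega V^{2/5}$ stays bounded.

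\appendix
\section{A sharp inequality on an interval}
The following inequality is an equality for constants and for $1+\cos s$ on $[0,\pi]$. These two cases correspond to the torus and the spindle.

\begin{lemma}\label{lem:interval}
Let $I$ be a compact interval and let $0\le\psi\in H^1(I)$, $\psi\not\equiv0$. With the convention $1/\infty=0$,
\[
\int_I\psi'^2+\frac{4\pi^2}{27}\Bigl(\int_I\psi^{-2}\Bigr)^{-1}\ge\frac{4\pi^2}{27}\,\frac{(\int_I\psi^2)^3}{(\int_I\psi)^4}.
\]
\end{lemma}

\begin{proof}
By considering $\psi+\delta$ and using homogeneity, we may assume that $\psi>0$ and $\int_I\psi=\pi$. Introduce the variable $t\in[0,\pi]$ by $dt=\psi\,ds$, and set $v:=\psi^{3/2}$. Writing $\langle\cdot\rangle$ for the average over $[0,\pi]$, the inequality becomes
\[
3\langle v'^2\rangle+H(v)\ge\langle v^{2/3}\rangle^3,\qquad H(v):=\langle v^{-2}\rangle^{-1}.
\]
Let $\Lambda$ be the infimum of the left-hand side over nonnegative $v\in H^1(0,\pi)$ with $\langle v^{2/3}\rangle=1$. We must show that $\Lambda\ge1$.

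The functional $H$ vanishes if $v$ has a zero, and it is continuous under uniform convergence at positive $v$. It is therefore lower semicontinuous, and a minimizer $v$ exists by the direct method. If $v$ is constant, then $\Lambda=1$. Otherwise, set $z:=v^{2/3}$ and distinguish two cases.

\medskip\noindent\emph{Case 1: $v$ has a zero.}
We argue as in \cite{Nagy}. Let $M:=\max z>1$. By Cauchy--Schwarz,
\[
\frac{2\pi}3\langle v'^2\rangle^{1/2}(M-1)^{1/2}\ge\frac23\int_0^\pi|v'|\sqrt{M-z}\,dt\ge\int_0^M\sqrt{z(M-z)}\,dz=\frac{\pi M^2}8 .
\]
Since $M^4/(M-1)\ge256/27$, we obtain $3\langle v'^2\rangle\ge1$.

\medskip\noindent\emph{Case 2: $v$ is positive.}
Write $H:=H(v)$. The Euler--Lagrange equation is
\[
3v''=H^2v^{-3}-\Lambda v^{-1/3},\qquad v'(0)=v'(\pi)=0 .
\]
Thus $3v'^2+H^2v^{-2}+3\Lambda v^{2/3}$ is constant, and averaging shows that its value is $4\Lambda$. In terms of $z$,
\begin{equation}\label{eq:first-integral}
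\tfrac{27}4z^4z'^2=\Lambda(4z^3-3z^4)-H^2 .
\end{equation}
In particular, $0<z<4/3$. Set $q:=(3z^2+2z+1)^{1/2}$ and $y:=(z-1)q$. Then
\[
1-y^2=4z^3-3z^4,\qquad\frac{dy}{dz}=\frac{6z^2}q,\qquad\frac{dq}{dy}=\frac{3z+1}{6z^2}.
\]
Hence $z\mapsto y$ maps $[0,4/3]$ increasingly onto $[-1,1]$, and $q$ is a concave function of $y$. Equation \eqref{eq:first-integral} becomes
\[
\tfrac3{16}\,q(y)^2y'^2=\Lambda(Y^2-y^2),\qquad Y:=(1-H^2/\Lambda)^{1/2}\in(0,1).
\]
On a maximal interval where $v'\ne0$, the function $y$ runs monotonically between $-Y$ and $Y$. This interval has length at most $\pi$, so
\[
\pi\sqrt\Lambda\ge\frac{\sqrt3}4\int_{-\pi/2}^{\pi/2}q(Y\sin\vartheta)\,d\vartheta\ge\frac{\sqrt3}4\int_{-\pi/2}^{\pi/2}q(\sin\vartheta)\,d\vartheta .
\]
The second inequality holds because $q(a)+q(-a)$ is nonincreasing for $a\in[0,1]$; this use of concavity is an instance of Chicone's criterion for monotone periods \cite{Chicone}. Finally,
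\[
\int_{-1}^1\frac{q\,dy}{\sqrt{1-y^2}}=\int_0^{4/3}\frac{6z^2\,dz}{\sqrt{4z^3-3z^4}}=\frac{4\pi}{\sqrt3},
\]
and therefore $\Lambda\ge1$.
\end{proof}

\end{document}
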